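\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\rGr}{\operatorname{Gr-}\hskip -2pt}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\trdeg}{tr.deg}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\title{Birationally commutative $\ZZ$-graded simple rings}
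\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D30, 16P90, 16S38, 16W50}
\keywords{Graded ring, simple ring, generalized Weyl algebra, graded Morita equivalence}

\begin{document}

\begin{abstract}
Bell and Rogalski classified simple birationally commutative $\ZZ$-graded domains $A$ under hypotheses on the base field, on the generation of $A$, and on the ring $A_0$. We show that their classification holds whenever $\spec A_0$ has a nonempty regular open subset. No base field, restriction on the characteristic, or finite generation is needed. The remaining hypothesis cannot be dropped, even for finitely generated complex algebras with $A_0$ noetherian and normal. With no hypothesis on $A_0$, we classify all such $A$ which are generated in finitely many degrees, up to passing to a Veronese ring with the same category of graded modules. Generation in finitely many degrees is automatic when $A_0$ is noetherian.
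\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$ the first Weyl algebra is a simple $\ZZ$-graded domain whose piece of degree zero is commutative. Many of Bavula's generalized Weyl algebras \cite{Bav} have the same properties. Bell and Rogalski \cite{BR} enlarged this family further, and proved that under several technical hypotheses their rings account for all examples. The purpose of this paper is to determine which of these hypotheses are needed, and to find the classification that holds without them.

We first fix some terminology. Let $K$ be a field with an automorphism $\sigma$, and let $Q=K[t,t^{-1};\sigma]$, where $ta=\sigma(a)t$. By an \emph{order} in $Q$ we mean a graded subring $A$ such that $A_n\neq0$ for all $n$ and $R=A_0$ has fraction field $K$. Up to isomorphism these are the birationally commutative $\ZZ$-graded Ore domains with no zero graded piece \cite[Lemma 3.1]{BR}. An order is \emph{quasi-finitely generated} if finitely many of its graded pieces generate it as a ring. Graded Morita equivalence means Morita equivalence implemented by graded bimodules. A regular ring is noetherian by convention.

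Suppose that $\sigma(R)=R$, and let $X=\spec R$. Then $\sigma$ is \emph{wild} if $\emptyset$ and $X$ are the only $\sigma$-stable closed subsets of $X$. A closed subset $Z$ is \emph{lonely} if it is disjoint from $\sigma^n(Z)$ for all $n\neq0$. Given nonzero ideals $H,J$ with $V(HJ)\subseteq Z$, Bell and Rogalski define $B(Z,H,J)$ to be the subring of $Q$ generated by $R$, $Jt$ and $t^{-1}H$. The \emph{$\Pic(X)$-twist} of $A$ by an invertible fractional ideal $M$ is $\bigoplus M_nA_n$, where $M_1=M$ and $M_{m+n}=M_m\sigma^m(M_n)$.

The main result of \cite{BR}, Theorem 1.3 there, concerns a simple order $A$ which is a finitely generated algebra over an algebraically closed field $k$. (Quasi-finite generation is allowed in \cite[Theorem 4.10]{BR}.) It assumes that $\operatorname{char}k=0$ or $\trdeg(K/k)=1$, that $R$ is noetherian, that (i) the integral closure of $R$ is a finite $R$-module, and that (ii) the singular locus of $X$ is closed. It concludes that $R$ is regular, $\sigma(R)=R$, $\sigma$ is wild, and a twist of $A$ is graded Morita equivalent to some $B(Z,H,J)$. Whether the restrictions on the characteristic and on $R$ are necessary was left open. Later work has studied modules over these rings \cite{FGW,GRW1} and analogs graded by $\ZZ^n$ \cite{GRW2}, but to our knowledge the hypotheses of the classification have not been weakened.

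Our first theorem keeps only a weak form of (ii).

\begin{theorem}[Theorem~\ref{thm:regular}]\label{thm:intro-regular}
Let $A$ be a simple order in $Q$, and suppose that $R[f^{-1}]$ is regular for some $0\neq f\in R=A_0$. Then $R$ is regular, $\sigma(R)=R$, $\sigma$ is wild, and $A$ is quasi-finitely generated. Some $\Pic(X)$-twist of $A$ is graded Morita equivalent to a ring $B(Z,H,J)$ with $Z$ lonely.
\end{theorem}

The hypothesis is implied by the conclusion, so it is the weakest possible. It holds whenever $A_0$ is a finitely generated algebra over a field. As an application, in Theorem~\ref{thm:GK} we classify the finitely generated simple orders of minimal GK-dimension in every characteristic, without the assumption on the center made in \cite[Theorem 1.2]{BR}.

One might hope that the hypothesis of Theorem~\ref{thm:intro-regular} is automatic, or at least that the Morita equivalence survives without it. Neither is true.

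\begin{theorem}[Examples~\ref{ex:unstable} and \ref{ex:normal}]\label{thm:intro-examples}
There are simple orders $A$ of both of the following kinds, each a finitely generated $\CC$-algebra with $R=A_0$ noetherian and $K=\CC(x,u,v)$.
\begin{enumerate}
\item $\sigma(R)\neq R$, and $A$ is not graded Morita equivalent to any ring $B(Z,H,J)$.
\item $R$ is normal and $\sigma(R)=R$, but no $\Pic(X)$-twist of $A$ is graded Morita equivalent to a domain generated in degrees $-1$, $0$ and $1$.
\end{enumerate}
\end{theorem}

The second example satisfies every hypothesis of \cite[Theorem 1.3]{BR} other than (ii). A general classification therefore needs both a larger family of rings and a coarser equivalence. For the family, let $R$ be any ring with fraction field $K$. Let $H,J\subseteq K$ be nonzero modules over both $R$ and $\sigma(R)$, with $HJ\subseteq R\cap\sigma(R)$, and let $B(R,H,J)$ be the ring generated by $R$, $Jt$ and $t^{-1}H$. Write $C$ for the subring of $K$ generated by all $\sigma^i(R)$. We show in Proposition~\ref{prop:B} that $B(R,H,J)$ is simple exactly when $\sigma$ has infinite order, $C$ is $\sigma$-simple, and $1\in HJ+\sigma^n(HJ)$ for all $n\geq1$. For the equivalence we use the Veronese rings $A^{(n)}=\bigoplus_iA_{ni}$.

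\begin{theorem}[Theorem~\ref{thm:class}]\label{thm:intro-class}
For any order $A$ in $Q$, the following are equivalent.
\begin{enumerate}
\item $A$ is simple and quasi-finitely generated.
\item $\sigma$ has infinite order, $C$ is $\sigma$-simple, and $A_{-m}A_m+A_nA_{-n}=R$ for all $m,n\gg0$.
\item For some $n\geq1$ (equivalently, for all $n\gg0$), $A^{(n)}$ is a simple ring $B(R,H,J)$ formed with respect to $\sigma^n$, and the Veronese functor $\rGr A\to\rGr A^{(n)}$ is an equivalence.
\end{enumerate}
If $R$ is noetherian, these conditions hold if and only if $A$ is simple.
\end{theorem}

Theorem~\ref{thm:intro-examples} shows that neither the larger family nor the Veronese ring can be avoided. Example~\ref{ex:infinite} shows that the last sentence fails for general $R$.

The proof in \cite{BR} follows multiplicities of vanishing along an orbit, using the divisor sequences of Artin and Stafford \cite{AS}. This requires a regular ring, and it requires a dense orbit to meet each proper closed set finitely often, which can fail in positive characteristic. We record instead, for each prime $\mf p$ of $R$, only the set of degrees $j$ with $A_jA_{-j}\not\subseteq\mf p$. Simplicity forces this set to contain long intervals, and we show that it then contains a half-line. The use of the ideals $A_jA_{-j}$ and of the ring $C$ goes back to \cite[Lemmas 3.5 and 4.3]{BR}.

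\section{Some simple $\ZZ$-graded orders}\label{sec:orders}

Throughout, $A=\bigoplus V_nt^n$ is an order in $Q$, $R=V_0$, $X=\spec R$, and $C$ is the ring generated by the $\sigma^i(R)$. The product of two additive subgroups of $Q$ is the subgroup generated by the products of their elements. Intervals are intervals of integers. In this section we give a criterion for simplicity and apply it to the rings $B(R,H,J)$.

It is convenient to work with the $\ZZ$-algebra associated to $A$, as in \cite{Si}. Put
\[
\Lambda_{ij}=\sigma^i(V_{j-i}),\qquad R_i=\Lambda_{ii}=\sigma^i(R),\qquad I_{ij}=I_{ji}=\Lambda_{ij}\Lambda_{ji}.
\]
Then
\begin{equation}\label{eq:rules}
\Lambda_{ij}\Lambda_{jl}\subseteq\Lambda_{il},\qquad\sigma(\Lambda_{ij})=\Lambda_{i+1,j+1}.
\end{equation}
Conversely, nonzero subgroups of $K$ satisfying \eqref{eq:rules} define an order, provided that $\Lambda_{00}$ is a ring with fraction field $K$. Note that $I_{ij}$ is a nonzero ideal of both $R_i$ and $R_j$, that $I_{ij}I_{jl}\subseteq I_{il}$, and that $I_{0j}=A_jA_{-j}$. Regrouping factors in the field $K$ gives
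\begin{equation}\label{eq:regroup}
I_{ia}\Lambda_{ij}I_{jb}\subseteq\Lambda_{ia}\Lambda_{ab}\Lambda_{bj},\qquad
I_{ab}\Lambda_{ia}\Lambda_{aj}\subseteq\Lambda_{ib}\Lambda_{bj}.
\end{equation}

\begin{definition}
For $\mf p\in X$, let $\Sigma(\mf p)=\{j\in\ZZ\mid I_{0j}\not\subseteq\mf p\}$.
\end{definition}

\noindent Clearly $0\in\Sigma(\mf p)$, and $\mf q\subseteq\mf p$ implies $\Sigma(\mf p)\subseteq\Sigma(\mf q)$. Although $\sigma$ need not act on $X$, the next lemma lets us move $\mf p$ by $\sigma^{-j}$ when $j\in\Sigma(\mf p)$.

\begin{lemma}\label{lem:move}
Let $j\in\Sigma(\mf p)$ and $s\in I_{0j}\setminus\mf p$.
\begin{enumerate}
\item $R_j[s^{-1}]=R[s^{-1}]$. In particular $R_j\subseteq R_{\mf p}$.
\item $l\in\Sigma(\mf p)$ if and only if $I_{jl}\not\subseteq\mf pR_{\mf p}$.
\item The prime $\mf p^{[j]}=\sigma^{-j}(\mf pR_{\mf p})\cap R$ has local ring $\sigma^{-j}(R_{\mf p})$, and $\Sigma(\mf p^{[j]})=\Sigma(\mf p)-j$.
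\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $sR_j\subseteq R$ and $sR\subseteq R_j$. Part (2) holds because $sI_{jl}\subseteq I_{0l}$ and $sI_{0l}\subseteq I_{jl}$. By (1), $R_{\mf p}$ is the localization of $R_j$ at $\mf pR_{\mf p}\cap R_j$. Applying $\sigma^{-j}$ to this and to (2) gives (3).
\end{proof}

The first part of the following lemma is a standard kind of criterion; compare \cite[Section 5]{GRW2}.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item $A$ is simple if and only if $\sigma$ has infinite order and $\sum_j\sigma^j(f)I_{0j}=R$ for every $0\neq f\in R$. The last condition says that for each $\mf p\in X$ there is $j\in\Sigma(\mf p)$ such that $\sigma^j(f)$ is a unit of $R_{\mf p}$.
\item If $A$ is simple, then for each $f$ and $\mf p$ the set of such $j$ contains arbitrarily long intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma^n=1$ with $n\geq1$, then $(1+t^n)Q\cap A$ is a nonzero proper ideal of $A$. Suppose that $\sigma$ has infinite order. In a nonzero ideal of $A$ choose $a=\sum a_nt^n\neq0$ with the fewest terms. After multiplying by a homogeneous element, $a_0\neq0$. For $r\in R$, the element $ra-ar=\sum(r-\sigma^n(r))a_nt^n$ has fewer terms and so is zero. Hence $a\in R$. It remains to note that $(AfA)_0=\sum_j\sigma^j(f)I_{0j}$.

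(2) Fix $\ell$, and choose $0\neq s_i\in I_{0i}$ for $0\leq i\leq\ell$. The elements $s_i$ and $s_i\sigma^i(f)$ lie in $R$. Let $g$ be the product of all of them, and take $j\in\Sigma(\mf p)$ such that $\sigma^j(g)$ is a unit of $R_{\mf p}$. Since $R_j\subseteq R_{\mf p}$, all $\sigma^j(s_i)$ and $\sigma^j(s_i)\sigma^{j+i}(f)$ are units of $R_{\mf p}$. Thus $\sigma^{j+i}(f)$ is a unit. As $\sigma^j(s_i)\in I_{j,j+i}$, Lemma~\ref{lem:move}(2) gives $j+i\in\Sigma(\mf p)$.
\end{proof}

\begin{corollary}\label{cor:simple}
Suppose that $A$ is simple.
\begin{enumerate}
\item Every Veronese ring $A^{(n)}$ is simple.
\item For every $m$ and every finite set $F\subseteq\ZZ$ we have $1\in\sum_{j\notin F}I_{mj}$.
\item If $\mf p\neq0$, the primes $\mf p^{[j]}$ with $j\in\Sigma(\mf p)$ are distinct.
\item If $R[f^{-1}]$ is noetherian for some $f\neq0$, then so is $R$. If in addition $R[f^{-1}]$ is regular, or locally factorial, then so is $R$.
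\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:simple}, since a long interval contains a multiple of $n$. Each $\Sigma(\mf p)$ is infinite, which gives (2) for $m=0$; now apply $\sigma^m$. If $\mf p^{[i]}=\mf p^{[j]}$ with $n=j-i>0$, then $\sigma^n(R_{\mf p})=R_{\mf p}$. For $0\neq f\in\mf p$, no $\sigma^{nl}(f)$ is then a unit of $R_{\mf p}$, contrary to Lemma~\ref{lem:simple}(2). This proves (3).

For (4), given $\mf p$ there are $j$ and $s_0\in I_{0j}$ with $s=s_0\sigma^j(f)\in I_{0j}\setminus\mf p$. Then $R[s^{-1}]=R_j[s^{-1}]$ is a localization of $\sigma^j(R[f^{-1}])$. Finitely many of the open sets $\spec R[s^{-1}]$ cover $X$.
\end{proof}

The classification rests on the following condition.

\begin{definition}
Let $N\geq1$. We say that $A$ \emph{satisfies $(\ast_N)$} if $I_{0,-m}+I_{0n}=R$ for all $m,n\geq N$. Equivalently, each $\Sigma(\mf p)$ contains $[N,\infty)$ or $(-\infty,-N]$.
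\end{definition}

\begin{lemma}\label{lem:star}
Suppose that $A$ satisfies $(\ast_N)$.
\begin{enumerate}
\item $A_mA_n=A_{m+n}$ if $m,n\geq N$ or $m,n\leq-N$. In particular $A$ is quasi-finitely generated.
\item $A$ is simple if and only if $\sigma$ has infinite order and $C$ is $\sigma$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $i$ lies between $a$ and $b$, at distance at least $N$ from each. Then $1\in I_{ai}+I_{ib}$. By \eqref{eq:regroup}, both $I_{ai}\Lambda_{ab}$ and $\Lambda_{ab}I_{ib}$ lie in $\Lambda_{ai}\Lambda_{ib}$. So $\Lambda_{ab}=\Lambda_{ai}\Lambda_{ib}$. Take $(a,i,b)=(0,m,m+n)$.

(2) A nonzero $\sigma$-stable ideal of $C$ contains some $0\neq f\in R$. If $A$ is simple, it therefore contains $1\in\sum\sigma^j(f)I_{0j}$. Conversely, suppose that $C$ is $\sigma$-simple, and let $0\neq f\in R$. For some $d$ we have $1=\sum_{|j|\leq d}c_j\sigma^j(f)$ with $c_j\in R_{-d}\cdots R_d$. Given $\mf p$, choose $m$ with $[m-d,m+d]\subseteq\Sigma(\mf p)$, and apply $\sigma^m$ to this equation. All factors now lie in $R_{\mf p}$, so some $\sigma^{m+j}(f)$ is a unit there. Lemma~\ref{lem:simple} applies.
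\end{proof}

Now let $R,H,J$ be as in the introduction. The groups $Jt$ and $t^{-1}H$ are $R$-bimodules whose products in either order lie in $R$. Hence $B(R,H,J)$ is the order with $\Lambda_{00}=R$ and
\[
\Lambda_{ij}=\sigma^i(J)\cdots\sigma^{j-1}(J),\qquad\Lambda_{ji}=\sigma^i(H)\cdots\sigma^{j-1}(H)\qquad(i<j).
\]
Every order generated in degrees $-1,0,1$ has this form, with $J=\Lambda_{01}$ and $H=\Lambda_{10}$. The next result extends \cite[Proposition 2.18(3)]{BR}.

\begin{proposition}\label{prop:B}
The ring $B(R,H,J)$ is simple if and only if $\sigma$ has infinite order, $C$ is $\sigma$-simple, and $1\in HJ+\sigma^n(HJ)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
We have $I_{j,j+1}=\sigma^j(HJ)$. For $i<j<l$ we have $I_{il}=I_{ij}I_{jl}\subseteq I_{ij}\cap I_{jl}$. So each $\Sigma(\mf p)$ is an interval containing $0$, and $(\ast_1)$ holds if and only if all these intervals are infinite. This is the case when the ring is simple. By Lemma~\ref{lem:star}(2), it now suffices to show that $(\ast_1)$ is equivalent to the condition on $HJ$.

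If $(\ast_1)$ holds, then $1\in I_{-1,0}+I_{0n}\subseteq I_{-1,0}+I_{n-1,n}$, and we apply $\sigma$. If it fails, some $\Sigma(\mf p)$ is a finite interval $[a,b]$. By Lemma~\ref{lem:move}(2), both $\sigma^{a-1}(HJ)$ and $\sigma^b(HJ)$ then lie in $\mf pR_{\mf p}$.
\end{proof}

\section{Classification up to a Veronese ring}\label{sec:class}

We now show that simple orders satisfy $(\ast_N)$ under either of two finiteness conditions, and deduce Theorem~\ref{thm:intro-class}.

\begin{proposition}\label{prop:qfg}
If $A$ is simple and quasi-finitely generated, then $A$ satisfies $(\ast_N)$ for some $N$.
\end{proposition}

\begin{proof}
Suppose that $A$ is generated in degrees $[-r,r]$, where $r\geq1$, and call a set of $r$ consecutive integers a \emph{block}. The group $\Lambda_{ij}$ is the sum of the products $\Lambda_{i_0i_1}\cdots\Lambda_{i_{s-1}i_s}$ over all paths from $i$ to $j$ with steps of length at most $r$. Such a path cannot jump over a block. So if a block $W$ lies between $i$ and $j$, then $\Lambda_{ij}=\sum_{a\in W}\Lambda_{ia}\Lambda_{aj}$.

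We claim that if $\Sigma(\mf p)$ contains blocks $W_-$ and $W_+$, then it contains every $m$ with $W_-<m<W_+$. Let $j>W_+$. For $a\in W_+$ the ideal $I_{a0}$ contains a unit of $R_{\mf p}$, so \eqref{eq:regroup} gives $\Lambda_{ma}\Lambda_{aj}\subseteq R_{\mf p}\Lambda_{m0}\Lambda_{0j}$. Summing over $a$ gives $\Lambda_{mj}\subseteq R_{\mf p}\Lambda_{m0}\Lambda_{0j}$. In the same way $\Lambda_{jm}\subseteq R_{\mf p}\Lambda_{j0}\Lambda_{0m}$, and hence
\[
I_{mj}\subseteq R_{\mf p}I_{0m}I_{0j}\subseteq R_{\mf p}I_{0m}.
\]
The same holds for $j<W_-$. By Corollary~\ref{cor:simple}(2) we get $1\in R_{\mf p}I_{0m}$, which proves the claim.

By Lemma~\ref{lem:simple}(2), $\Sigma(\mf p)$ contains blocks arbitrarily far to the right or arbitrarily far to the left. So whenever $\Sigma(\mf p)$ contains a block $W$, it contains all integers to the right of $W$ or all integers to the left of $W$. The sets $\{\mf p\mid W\subseteq\Sigma(\mf p)\}$ form an open cover of the quasi-compact space $X$. Choose a finite subcover, and take $N$ so that its blocks lie in $[-N,N]$.
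\end{proof}

\begin{proposition}\label{prop:noeth}
If $A$ is simple and $R$ is noetherian, then $A$ satisfies $(\ast_N)$ for some $N$.
\end{proposition}

\begin{proof}
Let $\mf q_1,\dots,\mf q_s$ be the minimal primes over $I_{0,-1}I_{01}$, and note that $\Sigma(\mf q_a)\neq\ZZ$. Call $j\in\Sigma(\mf p)$ an \emph{endpoint} if $j-1$ or $j+1$ is not in $\Sigma(\mf p)$. For an endpoint $j$, Lemma~\ref{lem:move}(3) shows that there is $a$ with
\begin{equation}\label{eq:endpoint}
\mf q_a\subseteq\mf p^{[j]},\qquad\text{and hence}\qquad\Sigma(\mf p)-j\subseteq\Sigma(\mf q_a).
\end{equation}

We prove by induction on the height of $\mf p$ that if $\Sigma(\mf p)\neq\ZZ$, then $\Sigma(\mf p)$ has finitely many endpoints and is bounded on one side. Suppose that there are infinitely many endpoints. Then $\mf p\neq0$, so the primes $\mf p^{[j]}$ are distinct by Corollary~\ref{cor:simple}(3), and they have the same height as $\mf p$. Hence there is one $a$ such that $\mf q_a\subsetneq\mf p^{[j]}$ for infinitely many endpoints $j$. By induction $\Sigma(\mf q_a)$ is bounded on one side, say above by $M$. Each of these $j$ satisfies $\Sigma(\mf p)\subseteq(-\infty,j+M]$. So they are bounded above, since they lie in $\Sigma(\mf p)$, and bounded below by $-M$, since $0\in\Sigma(\mf p)$. This is a contradiction.

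Thus $\Sigma(\mf p)$ is a finite union of intervals. If it were unbounded on both sides, its complement would be finite. Take $m$ in the complement. Lemma~\ref{lem:move}(2) gives $I_{mj}\subseteq\mf pR_{\mf p}$ for all $j\in\Sigma(\mf p)$, contrary to Corollary~\ref{cor:simple}(2). This completes the induction.

Choose $N\geq1$ so that each $\Sigma(\mf q_a)$ lies in $(-\infty,N]$ or in $[-N,\infty)$. If $\Sigma(\mf p)\neq\ZZ$, then being an infinite set with finitely many endpoints it contains a maximal half-line, say $[j,\infty)$. Here $j$ is an endpoint, so \eqref{eq:endpoint} forces $\Sigma(\mf p)-j\subseteq[-N,\infty)$. Since $0\in\Sigma(\mf p)$, we get $j\leq N$. The other case is symmetric.
\end{proof}

\begin{theorem}\label{thm:class}
The three conditions of Theorem~\ref{thm:intro-class} are equivalent. If $R$ is noetherian, they are equivalent to the simplicity of $A$.
\end{theorem}

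\begin{proof}
Proposition~\ref{prop:qfg} and Lemma~\ref{lem:star} give the equivalence of (1) and (2). The last statement follows from Proposition~\ref{prop:noeth} and Lemma~\ref{lem:star}(1).

We next observe that the Veronese functor $M\mapsto\bigoplus_iM_{ni}$ is an equivalence if and only if
\begin{equation}\label{eq:generate}
1\in\sum_{a\in n\ZZ}I_{ia}\qquad\text{for all }i.
\end{equation}
Indeed, the graded modules $P_i=t^iA$ are finitely generated projective generators of $\rGr A$, with $\Hom(P_i,M)=M_i$ and $\Hom(P_j,P_i)=\Lambda_{ij}$ in degree zero. If \eqref{eq:generate} holds, each $P_i$ is a summand of a finite sum of modules $P_a$ with $a\in n\ZZ$. So these $P_a$ already generate, and Morita theory gives the equivalence. If \eqref{eq:generate} fails for $i$, then the quotient of $P_i$ by the submodule generated in degrees $n\ZZ$ is nonzero and is killed by the functor.

Assume (1), so that $(\ast_N)$ holds for some $N$, and let $n\geq N$. Then \eqref{eq:generate} holds. The ring $A^{(n)}$ is generated in degrees $-1,0,1$ by Lemma~\ref{lem:star}(1), and it is simple by Corollary~\ref{cor:simple}(1). So (3) holds for all $n\geq N$, with $J=\Lambda_{0n}$ and $H=\Lambda_{n0}$.

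Assume (3) for one $n$. The criterion of Lemma~\ref{lem:simple}(1) for $A^{(n)}$ implies the criterion for $A$, so $A$ is simple. By periodicity there is $r\geq n$ such that \eqref{eq:generate} holds using only those $a$ with $|a-i|\leq r$. By \eqref{eq:regroup}, $\Lambda_{ij}=\sum\Lambda_{ia}\Lambda_{ab}\Lambda_{bj}$, summed over $a,b\in n\ZZ$ with $|a-i|,|b-j|\leq r$. Since $A^{(n)}$ is generated by $A_{-n}$, $A_0$ and $A_n$, the ring $A$ is generated in degrees $[-r,r]$.
\end{proof}

\section{Classification over a generically regular ring}\label{sec:regular}

In this section we sharpen Theorem~\ref{thm:class} to a Morita equivalence. Suppose for the moment that $\sigma(R)=R$. Then all $\Lambda_{ij}$ are fractional ideals of $R$. For $\mf p\in X$ we obtain an equivalence relation on $\ZZ$ by declaring $i\sim_{\mf p}j$ if $I_{ij}\not\subseteq\mf p$. In that case $(\Lambda_{ij})_{\mf p}$ is invertible, and so principal. By \eqref{eq:regroup},
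\begin{equation}\label{eq:local}
(\Lambda_{ij})_{\mf p}=(\Lambda_{ia}\Lambda_{ab}\Lambda_{bj})_{\mf p}\cong(\Lambda_{ab})_{\mf p}\qquad\text{if }i\sim_{\mf p}a\text{ and }j\sim_{\mf p}b.
\end{equation}
If $(\ast_N)$ holds, the class of $i$ contains $[i+N,\infty)$ or $(-\infty,i-N]$. So there are at most two classes. When there are two, exactly one is unbounded above; call it $U(\mf p)$. We have $U(\mf p)+[N,\infty)\subseteq U(\mf p)$ and $U(\sigma(\mf p))=U(\mf p)+1$.

The next result needs no finiteness or regularity assumption on $R$.

\begin{proposition}\label{prop:morita}
Let $A$ be a simple, quasi-finitely generated order with $\sigma(R)=R$ and $A\subseteq R[t,t^{-1};\sigma]$. Then $A$ is graded Morita equivalent to a ring $B(Z,H,J)$ with $Z$ lonely.
\end{proposition}

\begin{proof}
Fix $N$ such that $(\ast_N)$ holds. Let $\mc U$ be the set of all $U\subseteq\ZZ$ such that $U+[N,\infty)\subseteq U$, and such that $U\setminus[1,\infty)$ and $[1,\infty)\setminus U$ are finite of the same size. For such $U$ we have $\min U\leq1$ and $\max(\ZZ\setminus U)\geq0$. Hence $[N+1,\infty)\subseteq U\subseteq[1-N,\infty)$, and $\mc U$ is finite. Translating a set by $1$ changes the difference of the two sizes by $1$. So each $U(\mf p)$ equals $U+m$ for a unique pair $(U,m)\in\mc U\times\ZZ$.

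Let $Y_{U,m}$ be the set of primes having two classes, with $U(\mf p)=U+m$. Since there are never more than two classes,
\[
Y_{U,m}=V\Big(\sum_{i\notin U+m,\ j\in U+m}I_{ij}\Big).
\]
Thus the $Y_{U,m}$ are closed and pairwise disjoint, and $Y_{U,m}=\{\sigma^m(\mf p)\mid\mf p\in Y_{U,0}\}$. In particular $Z=\bigcup_UY_{U,0}$ is closed and lonely.

Each $V(I_{ij})$ is a finite union of sets $Y_{U,m}$. So the ideal $\Lambda_{-N,N+1}$ is a product of pairwise comaximal ideals, each with zero set in a different $Y_{U,m}$. Let $J_U$ be the factor belonging to $Y_{U,0}$. Define $H_U$ from $\Lambda_{N+1,-N}$ in the same way, and put $J=\prod_UJ_U$ and $H=\prod_UH_U$.

For subsets $\alpha,\beta\subseteq\mc U\times\ZZ$ with finite symmetric difference, define the ideal
\[
[\alpha,\beta]=\prod_{(U,m)\in\beta\setminus\alpha}\sigma^m(J_U)\prod_{(U,m)\in\alpha\setminus\beta}\sigma^m(H_U).
\]
Clearly $[\alpha,\beta][\beta,\gamma]\subseteq[\alpha,\gamma]$. Let
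\[
\alpha_i=\{(U,m)\mid i-m\in U\},\qquad\beta_i=\{(U,m)\mid i-m\geq1\}.
\]
Any two of these sets have finite symmetric difference, and applying $\sigma$ to a bracket raises both subscripts by $1$. By definition $B=B(Z,H,J)$ equals $\bigoplus[\beta_0,\beta_n]t^n$.

We claim that $\Lambda_{ij}=[\alpha_i,\alpha_j]$. Since all $\Lambda_{ij}$ are ideals of $R$, we have $(\Lambda_{ij})_{\mf p}=R_{\mf p}$ when $i\sim_{\mf p}j$. By \eqref{eq:local}, the ideal $(\Lambda_{ij})_{\mf p}$ then depends only on the classes of $i$ and $j$. If $\mf p\in Y_{U,m}$, $i\notin U+m$ and $j\in U+m$, it follows that
\[
(\Lambda_{ij})_{\mf p}=(\Lambda_{m-N,m+N+1})_{\mf p}=\sigma^m(J_U)_{\mf p},\qquad(\Lambda_{ji})_{\mf p}=\sigma^m(H_U)_{\mf p}.
\]
So the claim holds at every prime.

Put $L=\bigoplus[\alpha_0,\beta_n]t^n$ and $M=\bigoplus[\beta_0,\alpha_n]t^n$. These are graded $(A,B)$- and $(B,A)$-bimodules, with $LM\subseteq A$ and $ML\subseteq B$. Moreover $(LM)_0=\sum_n[\alpha_0,\beta_n][\beta_n,\alpha_0]$. A prime $\mf p$ lies in at most one $Y_{U,m}$, and we can choose $n$ so that $(U,m)$ belongs to both or neither of $\alpha_0$ and $\beta_n$. The $n$th summand is then not contained in $\mf p$. Hence $LM=A$. The same argument gives $ML=B$, so $L$ and $M$ implement a graded Morita equivalence.
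\end{proof}

\begin{remark}
The formula $\Lambda_{ij}=[\alpha_i,\alpha_j]$ describes $A$ itself. In the notation of \cite[Definition 2.9]{BR} it says that $A=\bigcap_UB(G_U,H_U,J_U)$, where $G_U$ is the pleasantly alternating cycle with coefficient $1_U(1-m)-1_U(-m)$ on $Y_{U,m}$. So we also recover the explicit form given in \cite[Theorem 4.10]{BR}.
\end{remark}

We can now prove Theorem~\ref{thm:intro-regular}, in a slightly more general form.

\begin{theorem}\label{thm:regular}
Let $A$ be a simple order such that $R[f^{-1}]$ is noetherian and locally factorial for some $0\neq f\in R$. Then $R$ is noetherian and locally factorial, and it is regular if $R[f^{-1}]$ is. Moreover $\sigma(R)=R$, $\sigma$ is wild, $A$ is quasi-finitely generated, and some $\Pic(X)$-twist of $A$ is graded Morita equivalent to a ring $B(Z,H,J)$ with $Z$ lonely.
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:simple}(4). In particular $R$ is normal. The nonzero ideals $I_{0,\pm1}$ of $R$ are modules over $R_{\pm1}$, so $R_{\pm1}\subseteq R$ and $\sigma(R)=R$. By Theorem~\ref{thm:class}, $A$ is quasi-finitely generated and $C=R$ is $\sigma$-simple, so $\sigma$ is wild.

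Let $\mf p$ be a prime of height one, with valuation $v_{\mf p}$. All large integers are equivalent under $\sim_{\mf p}$, so by \eqref{eq:local} the integer
\[
h_{\mf p}(i,j)=v_{\mf p}(\Lambda_{ib})-v_{\mf p}(\Lambda_{jb})
\]
is independent of $b\gg0$. We have $h_{\mf p}(i,j)+h_{\mf p}(j,l)=h_{\mf p}(i,l)$ and $h_{\sigma(\mf p)}(i+1,j+1)=h_{\mf p}(i,j)$. By \eqref{eq:rules},
\[
-v_{\mf p}(\Lambda_{ji})\leq h_{\mf p}(i,j)\leq v_{\mf p}(\Lambda_{ij}).
\]
So for fixed $i,j$ only finitely many $h_{\mf p}(i,j)$ are nonzero. As $R$ is locally factorial, there is an invertible fractional ideal $M_{ij}$ with $v_{\mf p}(M_{ij})=-h_{\mf p}(i,j)$ for all $\mf p$. Then $M_{ij}M_{jl}=M_{il}$, $\sigma(M_{ij})=M_{i+1,j+1}$ and $M_{ij}\Lambda_{ij}\subseteq R$.

Thus the twist of $A$ by $M_{01}$ lies in $R[t,t^{-1};\sigma]$. It has the same ideals $I_{ij}$ as $A$, so it is simple and quasi-finitely generated by Theorem~\ref{thm:class}. Now apply Proposition~\ref{prop:morita}.
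\end{proof}

\section{Simple domains of minimal GK-dimension}\label{sec:GK}

Here $k$ is an algebraically closed field of any characteristic. Let $A$ be an order which is a finitely generated $k$-algebra with $\GK A=\trdeg(K/k)+1<\infty$. We use three results of Bell and Rogalski. The extension $K/k$ is finitely generated \cite[Lemma 3.1]{BR}. Every finite-dimensional subspace of $A_0$ lies in a finite-dimensional $\sigma$-stable subspace of $K$ \cite[Lemma 5.1]{BR}. Finally, if $A$ is simple and the center of $Q$ is $k$, then by \cite[Theorem 1.2]{BR} $A_0$ is one of the rings
\begin{equation}\label{eq:T}
k[x_1,x_2^{\pm1},\dots,x_d^{\pm1}]\quad(\operatorname{char}k=0),\qquad k[x_1^{\pm1},\dots,x_d^{\pm1}],
\end{equation}
where $\sigma$ adds $1$ to the non-invertible variable, if there is one, and multiplies the others by multiplicatively independent scalars.

\begin{theorem}\label{thm:GK}
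If $A$ is as above and is simple, then the center of $Q$ is $k$, the ring $A_0$ is as in \eqref{eq:T}, and $A$ is graded Morita equivalent to a ring $B(Z,H,J)$ over $A_0$.
\end{theorem}

\begin{proof}
The center of $Q$ is the fixed field $K^\sigma$. For $y\in K^\sigma$ the set $\{a\in A\mid ya\in A\}$ is a nonzero ideal, so $K^\sigma\subseteq R$. Suppose that $y\in K^\sigma\setminus k$. Choose a finite-dimensional $\sigma$-stable subspace $V$ which contains $y$ and generates $K$, and let $D=k[V]$. Choose $0\neq h\in D$ such that $D[h^{-1}]$ contains the coefficients of a finite generating set of $A$. Then $R\subseteq D[\sigma^j(h)^{-1}:j\in\ZZ]$.

For all but finitely many $\lambda\in k$, the element $y-\lambda$ is a nonunit of $D$ and lies in none of the finitely many height one primes containing $h$. Fix such a $\lambda$, and let $\mf q$ be a height one prime containing $y-\lambda$. Each $\sigma^{-j}(\mf q)$ also contains $y-\lambda$, so $\sigma^j(h)\notin\mf q$ for all $j$. Thus $R\subseteq D_{\mf q}$, although $(y-\lambda)^{-1}\in R$. This contradiction shows that $K^\sigma=k$.

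So $A_0$ is as in \eqref{eq:T}, and Theorem~\ref{thm:regular} applies. Since $A_0$ is a UFD, a twist amounts to a change of the variable $t$ and does not alter $A$ up to isomorphism.
\end{proof}

\section{Singular base rings}\label{sec:examples}

In this last section we prove Theorem~\ref{thm:intro-examples}. Our base rings are infinite affine blowups, which Artin, Small and Zhang introduced for sequences of points \cite[Theorem 1.5]{ASZ}. We need the following variant of their noetherian criterion.

\begin{lemma}\label{lem:blowup}
Let $D$ be a regular UFD. For $n\in\ZZ$ let $g_n,F_n$ be nonzero coprime elements such that the ideals $\mf c_n=(g_n,F_n)$ are pairwise comaximal, and let $D'=D[F_n/g_n:n\in\ZZ]$. Call a prime $\mf p$ of $D$ \emph{transverse} to $\mf c_n$ if either $\mf p+\mf c_n=D$, or $\mf p$ has height one and lies in no minimal prime over $\mf c_n$.
\begin{enumerate}
\item The $g_n$ are pairwise comaximal in $D'$, and $D'_n=D'[g_m^{-1}:m\neq n]$ is the localization of $D[z]/(g_nz-F_n)$ at the $g_m$ with $m\neq n$.
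\item If $\mf p$ is transverse to $\mf c_n$, then $D'/\mf pD'$ has no $g_n$-torsion.
\item If each nonzero prime is transverse to all but finitely many $\mf c_n$, then $D'$ is noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\mf c_nD'=g_nD'$ and $g_nz-F_n$ is prime in $D[z]$.

(2) Inverting the $g_m$ with $m\neq n$ does not change $g_n$-torsion. So it suffices to show that $g_n$ is a nonzerodivisor on $(D/\mf p)_{\mf m}[z]/(g_nz-F_n)$ for each maximal ideal $\mf m\supseteq\mf p$. If $\mf c_n\not\subseteq\mf m$, then $g_n$ is a unit in this ring. Otherwise $\mf p$ is principal and $\mf p+\mf c_n$ has height $3$ in $D_{\mf m}$, so $g_n,F_n$ is a regular sequence on $(D/\mf p)_{\mf m}$. An equation $g_na=(g_nz-F_n)b$ then forces $b=g_nb'$ and $a=(g_nz-F_n)b'$.

(3) By Cohen's theorem it is enough to show that each nonzero prime $P$ of $D'$ is finitely generated. Let $\mf p=P\cap D\neq0$ and $M=P/\mf pD'$. Each element of $M$ is killed by a product of the $g_n$, so $M$ is the direct sum of its $g_n$-power torsion submodules $M_n$. By (2), almost all $M_n$ vanish. Each $M_n$ is a subquotient of the noetherian ring $D'_n$. It is therefore killed by some $g_n^e$, and is finitely generated over $D'_n/g_n^eD'_n=D'/g_n^eD'$.
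\end{proof}

We also need to know how a Morita equivalent domain sits inside $Q$. Let $\ZZ'=\{j'\mid j\in\ZZ\}$ be a second copy of $\ZZ$.

\begin{lemma}\label{lem:context}
Let $A$ be an order with $\sigma(R)=R$, and let $B$ be a graded domain which is graded Morita equivalent to $A$. Then the $\Lambda_{ij}$ extend to a family of fractional ideals indexed by $\ZZ\sqcup\ZZ'$ and satisfying \eqref{eq:rules}, such that $\Lambda_{i'i'}=R$ and the $\Lambda_{i'j'}$ define an order isomorphic to $B$. For each $\mf p\in X$, every class of the resulting relation $\sim_{\mf p}$ meets both $\ZZ$ and $\ZZ'$.
\end{lemma}

\begin{proof}
Write $B=\End_A(P)$ for a graded progenerator $P$, and let $P^*$ be its dual. Suppose that the graded free module $P\otimes_AQ$ has rank at least $2$. Then a nonzero homogeneous $\lambda\in P^*$ kills some $p\neq0$, and $y\mapsto p\lambda(y)$ is a nonzero element of $B$ with square zero. So the rank is $1$, and we may regard $P$, $P^*$ and $B$ as graded subgroups of $Q$, with $PP^*=B$ and $P^*P=A$. Put
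\[
\Lambda_{i'j}=t^iP_{j-i}t^{-j},\qquad\Lambda_{ij'}=t^iP^*_{j-i}t^{-j},\qquad\Lambda_{i'j'}=t^iB_{j-i}t^{-j}.
\]
Then \eqref{eq:rules} holds. Each $I_{i'j}$ is an ideal of $\Lambda_{jj}=R$, so $\Lambda_{i'i'}=\sum_jI_{i'j}$ is an ideal of $R$ containing $1$. Likewise $R=\sum_jI_{ij'}$. These two equations give the last statement.
\end{proof}

Fix a positive real transcendental number $\lambda$. Let $T=\CC[x,u^{\pm1},v^{\pm1}]$, with fraction field $K$, and define
\[
\sigma(x)=x-2,\qquad\sigma(u)=u/4,\qquad\sigma(v)=\lambda v.
\]
For $0\neq f\in T$ and a maximal ideal $\mf m$ of $T$, the value of $\sigma^n(f)$ at $\mf m$ is a nontrivial exponential polynomial in $n$ with distinct positive bases. Comparing growth rates gives
\begin{equation}\label{eq:dense}
\sigma^n(f)\notin\mf m\qquad\text{for }|n|\gg0.
\end{equation}
So $T$ is $\sigma$-simple. So is every $\sigma$-stable ring between $T$ and $K$, since its nonzero ideals meet $T$.

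For $c\in\ZZ$ put $w_c=(2^{-c}u-1)/(x-c)$, so that $\sigma(w_c)=w_{c+2}$. A prime of $T$ of height at least $2$ contains a nonzero element $f(x,u)$, and \eqref{eq:dense} shows that $f(c,2^c)\neq0$ for almost all $c$. Similarly, a nonzero element of $T$ lies in only finitely many of the primes $(x-c,u-2^c)$. By Lemma~\ref{lem:blowup}, the ring $T[w_c^{e_c}:c\in\ZZ]$ is therefore noetherian for any exponents $e_c\geq1$.

In particular $S=T[w_c:c\in\ZZ]$ is noetherian. It is regular, because $T[w_c]=\CC[x,w_c,v^{\pm1}][u^{-1}]$. Each $x-c$ is prime in $S$, with $S/(x-c)=\CC[w_c,v^{\pm1}]$, and inverting all of them gives a localization of $T$. So $S$ is a UFD by Nagata's criterion.

To prove finite generation we use the following observation. Let $f\in I_{01}\cap I_{0,-1}$. Write $f=\sum a_ib_i$ with $a_i\in A_1$ and $b_i\in A_{-1}$, and write $f$ similarly with the degrees reversed. For $y\in R$ we have $\sum a_iyb_i=f\sigma(y)$. So any subring $A'$ containing these finitely many factors satisfies
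\begin{equation}\label{eq:propagate}
f\sigma^{\pm1}(y)\in A'\qquad\text{for all }y\in A'\cap R.
\end{equation}

\begin{example}\label{ex:unstable}
Let $R$ be generated over $T$ by the $w_c$ with $c\geq0$ and the $w_c^2$ with $c<0$. This ring is noetherian, and $R=\sigma(R)[w_0,w_1]$. The image of $\sigma(R)$ in $S/(x)$ is $\CC[w_0^2,v^{\pm1}]$, so $\sigma(R)\neq R$. Put $J=R$ and $H=x(x-1)R\subseteq\sigma(R)$, and let $A=B(R,H,J)$. Here $C=S$, and $x(x-1)$ is comaximal in $\CC[x]$ with each of its other $\sigma$-translates. So $A$ is simple by Proposition~\ref{prop:B}.

The ring $A$ is generated by $R$, $t$ and $t^{-1}x(x-1)$. Choose $0\neq f\in\CC[x]\cap I_{01}\cap I_{0,-1}$, and choose $M\geq2$ bounding the absolute values of its roots. Let $A'$ be a finitely generated subalgebra which satisfies \eqref{eq:propagate} and contains $T$, $t$, $t^{-1}x(x-1)$, and the generators of $R$ with $|c|\leq M$. If $c>M$ and $w_{c-2}\in A'$, then $A'$ contains both $fw_c$ and $(x-c)w_c$, and hence $w_c$. In the same way $A'$ contains $w_c^2$ for $c<-M$. So $A=A'$ is finitely generated.

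If $A$ were graded Morita equivalent to a ring $B(Z,H',J')$, then Lemma~\ref{lem:context}, applied to that ring, would give $aR=Ra$ for all homogeneous $a\in A$. This fails for $a=t$.
\end{example}

The second example uses singular points whose local divisor classes cannot be prescribed independently. The same phenomenon lies behind Azumaya algebras which are locally but not globally trivial; compare \cite{Oj}.

\begin{example}\label{ex:normal}
We construct a base ring $R$, find a relation among its local class groups, and then define $A$.

\emph{Step 1: the base ring.}
Let $E=\{0,1,3,6\}$ and $\pi=\prod_{c\in E}(x-c)$. Choose $\phi_0\in\mathbb{Q}[x]$ with $\phi_0(c)=2^c$ for $c\in E$, and put $\phi=\phi_0+\sqrt{-1}\,\pi$. An integer $c$ satisfies $\phi(c)=2^c$ if and only if $c\in E$. Hence $g=(u-\phi)/\pi$ lies in $S$. Modulo $x-c$, the element $g$ is a nonzero constant if $c\notin E$, and it equals $(2^cw_c-\phi'(c))/\pi'(c)$ if $c\in E$. For $c\in E$ we also have $w_c\in\CC[x,g]$. So along $V(g)$ the ring $S$ agrees with the polynomial ring $\CC[x,g,v]$, localized at $u$, $v$ and the $x-c$ with $c\in\ZZ\setminus E$. Put
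\[
a_1=v-1,\qquad a_2=a_1+3(x+4),\qquad b_1=a_1+7x,\qquad b_2=a_1+6(x-1),
\]
and $F=a_1a_2b_1b_2$. Among these four lines in the $(x,v)$-plane, $a_1$ meets $a_2$ over $x=-4$ and $b_1$ meets $b_2$ over $x=-6$. These two points are removed by the localization. The pairs $(a_1,b_1)$, $(a_1,b_2)$, $(a_2,b_1)$, $(a_2,b_2)$ meet over $x=0,1,3,6$ respectively, at points where $uv\neq0$. Define
\[
g_n=\sigma^n(g),\qquad F_n=\sigma^n(F),\qquad z_n=F_n/g_n,\qquad R=S[z_n:n\in\ZZ].
\]
Then $\sigma(R)=R$, and $R$ is $\sigma$-simple.

We check the hypotheses of Lemma~\ref{lem:blowup} for $D=S$. The elements $g$ and $F$ are coprime. Let $\Gamma_0\subseteq\spec T$ be the curve $u=\phi(x)$, $F=0$. At a common point of $\Gamma_0$ and its translate by $\sigma^n$, with $n\neq0$, we would have $\phi(x)=4^n\phi(x-2n)$. Then $x$ would be algebraic, and so would the nonzero numbers $v$ and $\lambda^nv$. This is impossible, so the $\mf c_n=(g_n,F_n)$ are pairwise comaximal.

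Every nonzero prime $\mf p$ of $S$ contains a nonzero element of $T$. By \eqref{eq:dense}, applied at one point of each component of $V(g,F)$, this element lies in a minimal prime over $\mf c_n$ for only finitely many $n$. This gives the required transversality when $\mf p$ has height one. If $\mf p$ contains some $x-c$, then almost all $g_n$ are units modulo $\mf p$. In the remaining case $\mf p\cap T$ defines a subvariety $\Gamma$ of dimension at most $1$ in the three-dimensional algebraic group $\spec T$, on which $\sigma$ acts by a translation. The translations taking some point of $\Gamma$ into $\Gamma_0$ form a set of dimension at most $2$. By \eqref{eq:dense} this set contains only finitely many powers of $\sigma$, so $\mf p+\mf c_n=S$ for almost all $n$. Thus $R$ is noetherian.

\emph{Step 2: the singular points.}
By Lemma~\ref{lem:blowup}(1), the local rings of $R$ at primes containing $g$ are local rings of the hypersurface $gz=F(x,v)$. Those at primes containing no $g_n$ are local rings of $S$. The singular points of the hypersurface which survive in $S[z_0]$ are the four points $\mf n_c$, $c\in E$, where $x=c$ and $g=z=F=0$ and two of the lines cross.

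Each $\mf n_c$ is a point of $X=\spec R$, because no $g_n$ with $n\neq0$ vanishes there. Indeed, $g_n$ is a nonzero constant modulo $x-c$ unless $c'=c-2n\in E$, which means that $\{c,c'\}$ is $\{0,6\}$ or $\{1,3\}$. In that case $g$ and $g_n$ vanish at $w_c=2^{-c}\phi'(c)$ and $w_c=2^{-c'}\phi'(c')$ respectively. These numbers differ, since $\pi'(c)$ and $\pi'(c')$ have opposite signs.

It follows that $R$ is normal, and that its singular points are the $\sigma^m(\mf n_c)$. Each $x-c$ with $c\in\ZZ$ is a nonunit of $R$, since it lies in one of these points. It is a prime element by Lemma~\ref{lem:blowup}(2), as it generates a prime of $S$ transverse to every $\mf c_n$.

Write $[a_p]$ and $[b_q]$ for the prime divisors $V(g,a_p)$ and $V(g,b_q)$ of $X$. If $\mf n_c$ lies on $[a_p]$ and $[b_q]$, then $R_{\mf n_c}$ is the local ring at the vertex of a quadric cone $gz'=a_pb_q$. Its class group is infinite cyclic, generated by $[a_p]=-[b_q]$ \cite[Exercises II.6.3 and II.6.5]{Ha}. Let $\chi_c\colon\Cl(R)\to\ZZ$ be the resulting homomorphism. The values of $(\chi_0,\chi_1,\chi_3,\chi_6)$ on $[a_1]$, $[a_2]$, $-[b_1]$, $-[b_2]$ are
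\[
(1,1,0,0),\qquad(0,0,1,1),\qquad(1,0,1,0),\qquad(0,1,0,1).
\]
Inverting all $g_n$ in $R$ gives a localization of the UFD $S$. So $\Cl(R)$ is generated by the components of the $V(g_n)$, and those with $n\neq0$ miss the $\mf n_c$. Therefore
\begin{equation}\label{eq:relation}
\chi_0+\chi_6=\chi_1+\chi_3\qquad\text{on }\Cl(R).
\end{equation}
For a fractional ideal $L$, let $\chi_c(L)$ be the value on the divisor $\sum v_{\mf p}(L)\mf p$. It depends only on the isomorphism class of $L_{\mf n_c}$.

\emph{Step 3: the algebra.}
Define subsets $U_c\subseteq\ZZ$ by $U_0=[1,\infty)$, $U_1=\{1\}\cup[3,\infty)$ and $U_{c+2}=U_c+1$, and let $e_c$ be the indicator function of $U_c$. Define divisors
\[
\Delta_j=0\ \ (j\leq0),\qquad\Delta_1=\Delta_3=[a_1],\qquad\Delta_2=-[b_1],\qquad\Delta_j=[a_1]+[a_2]\ \ (j\geq4).
\]
Then $\chi_c(\Delta_j)=e_c(j)$ for $c\in E$. Consider the finite sum and product
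\[
\Theta_{ij}=\sum_m\sigma^m(\Delta_{j-m}-\Delta_{i-m}),\qquad f_{ij}=\prod_{e_c(i)\neq e_c(j)}(x-c).
\]
Let $L_{ij}$ be the divisorial ideal of functions whose divisor is at least $\Theta_{ij}$, and put $\Lambda_{ij}=f_{ij}L_{ij}$. Since $\Theta_{ij}+\Theta_{jl}=\Theta_{il}$, since $f_{il}$ divides $f_{ij}f_{jl}$, and since $\sigma$ raises all subscripts by $1$, the rules \eqref{eq:rules} hold. This defines an order $A$ with $A_0=R$ and
\begin{equation}\label{eq:chi}
\chi_c(\Lambda_{ij})=e_c(j)-e_c(i)\qquad(c\in E).
\end{equation}

The class of $\Theta_{ij}$ at $\sigma^m(\mf n_c)$ is $e_{c+2m}(j)-e_{c+2m}(i)$, and this point lies on $V(x-c-2m)$. So $\Theta_{ij}$ is Cartier outside $V(f_{ij})$, and $V(I_{ij})=V(f_{ij})$. The classes of $\sim_{\mf p}$ are therefore $U_c$ and its complement if $x-c\in\mf p$, and there is a single class if $\mf p$ contains no $x-c$. As $U_c+[2,\infty)\subseteq U_c$, the order $A$ satisfies $(\ast_2)$. By Lemma~\ref{lem:star} it is simple and quasi-finitely generated.

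Since $R$ is noetherian, $A$ is generated by $R$ and finitely many other elements. Some power $f$ of $f_{01}f_{0,-1}$ lies in $I_{01}\cap I_{0,-1}$. Choose $M\geq 2$ so that $f$ is comaximal with $x-c$ in $T$ for $|c|>M$, and with $g_n$ in $S$ for $|n|>M$. Let $A'$ be a finitely generated subalgebra which satisfies \eqref{eq:propagate} and contains those other elements, $T$, and the $w_c$ and $z_n$ with $|c|,|n|\leq M$. As in Example~\ref{ex:unstable}, $A'$ contains all $w_c$, and so contains $S$. Since $g_nz_n\in S$, the same induction shows that it contains all $z_n$. Hence $A=A'$ is finitely generated.

\emph{Step 4: the obstruction.}
A $\Pic(X)$-twist changes neither the ideals $I_{ij}$ nor \eqref{eq:chi}. Replace $A$ by any twist, and suppose that it is graded Morita equivalent to a domain $B$ generated in degrees $-1,0,1$. Extend the $\Lambda_{ij}$ as in Lemma~\ref{lem:context}; note that \eqref{eq:local} remains valid. At the prime $(x-c)$ there are exactly two classes in $\ZZ\sqcup\ZZ'$. Extend $e_c$ to be the indicator function of the class containing $U_c$. Then $e_{c+2}((j+1)')=e_c(j')$.

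Both classes meet $\ZZ'$, and they do so in intervals, by the first paragraph of the proof of Proposition~\ref{prop:B}. So there is exactly one integer $j=j_c$ with $e_c((j+1)')\neq e_c(j')$, and $j_{c+2}=j_c+1$.

For $c\in E$, choose $a,b\in\ZZ$ which are equivalent at $\mf n_c$ to $j'$ and $(j+1)'$ respectively. These equivalences also hold at the smaller prime $(x-c)$. By \eqref{eq:local} and \eqref{eq:chi},
\[
\chi_c(\Lambda_{j',(j+1)'})=\chi_c(\Lambda_{ab})=e_c((j+1)')-e_c(j').
\]
Now evaluate \eqref{eq:relation} on $\Lambda_{j',(j+1)'}$. The left side is nonzero exactly for $j\in\{j_0,j_0+3\}$, and the right side exactly for $j\in\{j_1,j_1+1\}$. This contradiction completes the proof of Theorem~\ref{thm:intro-examples}.
\end{example}

Finally, we show that a simple order need not be quasi-finitely generated. The base ring comes from the Jaffard--Ohm--Kaplansky construction \cite{Oh}.

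\begin{example}\label{ex:infinite}
Let $G$ be the group of functions $\ZZ\to\ZZ$ supported within a bounded distance of $\{1,2,4,8,\dots\}$. Let $K$ be the fraction field of the group algebra $\bigoplus_{\gamma\in G}\CC e^\gamma$, with $\sigma$ induced by $\gamma(m)\mapsto\gamma(m+1)$. Send a nonzero element of the group algebra to the pointwise minimum of its exponents. This is a valuation in each coordinate $m$, so it extends to a homomorphism $\nu\colon K^\times\to G$. Let $R=\{0\}\cup\{y\mid\nu(y)\geq0\}$. If $y_1,\dots,y_s\in R$ satisfy $\min\nu(y_i)=0$, then a general linear combination of them is a unit, as one sees by writing them over a common denominator.

Let $\epsilon\colon\ZZ\to\{0,1\}$ change value exactly at the powers of $2$. Put $\gamma_{ij}(m)=|\epsilon(m+i)-\epsilon(m+j)|$ and $\Lambda_{ij}=e^{\gamma_{ij}}R$. This defines an order $A$. Let $0\neq f\in R$. The runs of $\epsilon$ have lengths tending to infinity, and $\nu(f)$ is supported near their ends. So there is $d$ such that for every $m$, some $|j|\leq d$ satisfies $\epsilon(m+j)=\epsilon(m)$ and $\nu(f)(m+j)=0$. Hence $\sum_{|j|\leq d}\sigma^j(f)I_{0j}=R$, and $A$ is simple by Lemma~\ref{lem:simple}.

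If $m$ is the midpoint of a long finite run, there are large $a,b$ with $\epsilon(m-a)=\epsilon(m+b)\neq\epsilon(m)$, and then $I_{0,-a}+I_{0b}\neq R$. By Proposition~\ref{prop:qfg}, $A$ is not quasi-finitely generated.
\end{example}

The base ring in Example~\ref{ex:normal} has dimension $3$, and we do not know whether this is the smallest possible.

\begin{question}
Let $A$ be a simple order such that $A_0$ is noetherian of dimension at most $2$. Must $A$ be graded Morita equivalent to a ring $B(R,H,J)$?
\end{question}

\end{document}
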